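\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\psR}{\mathrm{psR}}
\newcommand{\psQ}{\mathrm{psQ}}
\newcommand{\blank}{\mathsf{blank}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\ttop}{\mathsf{top}}
\newcommand{\clm}{\mathsf{claim}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\none}{\mathsf{none}}

\title{Optimal Separations between Deterministic and Pseudo-deterministic Query Complexity of NP Search Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unsatisfiable CNF formulas on $N$ variables, of width $O(\log N)$ and polynomial size, for which a deterministic algorithm needs $\Omega(N)$ queries to find a falsified clause. A zero-error randomized algorithm finds one with $\widetilde O(\sqrt N)$ expected queries, and the clause it finds does not depend on its coin tosses. A bounded-error quantum algorithm finds the same clause with $\widetilde O(N^{1/4})$ queries. Both gaps are the widest possible, up to logarithmic factors. This determines the largest polynomial speedup of zero-error and of quantum pseudo-deterministic algorithms for total NP search problems. Such speedups were known for Boolean functions, whose values cannot be verified with few queries. Our separations also hold for $3$-CNF formulas, and they imply that tree-like resolution does not polynomially simulate its pseudo-deterministic version.
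\end{abstract}

\section{Introduction}

In a search problem an input may have many correct answers, and two runs of a randomized algorithm may return different ones. An algorithm is \emph{pseudo-deterministic} \cite{GG11} if on every input it returns one fixed answer with high probability. In the query model, the central examples of search problems are the total NP search problems. Here every input has a solution, and a solution can be checked with polylogarithmically many queries. Such a problem amounts to finding a falsified clause of a narrow unsatisfiable CNF formula, and its deterministic query complexity is the resolution depth of the formula \cite{LNNW95}.

Pseudo-deterministic algorithms lie between randomized and deterministic ones, and the first of these two gaps has been well studied. Goldwasser, Impagliazzo, Pitassi and Santhanam \cite{GIPS21} showed that random CNF formulas, which are easy for randomized algorithms, need $\Omega(\sqrt N)$ pseudo-deterministic queries. They also separated random tree-like resolution from its pseudo-deterministic version. The second gap is at most polynomial for total problems. Goldreich, Goldwasser and Ron \cite{GGR13} bounded it by a fourth power, and Chattopadhyay, Dahiya and Mahajan \cite{CDM23} improved this to a third power. Aaronson, Gur and Li \cite{AGL26} proved a polynomial bound for quantum algorithms; see also \cite{Note26}.

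How large can the second gap be? For total Boolean functions much is known. G\"o\"os, Pitassi and Watson \cite{GPW15} introduced pointer functions, and Mukhopadhyay and Sanyal \cite{MS15} gave fast randomized algorithms for their function. Using variants of it, Ambainis et al.\ \cite{ABB17} obtained a quadratic zero-error speedup and a quartic quantum speedup. But these functions are not NP search problems. If both values of a function have certificates of size $w$, then $w^2$ deterministic queries compute it \cite{BdW02}. Asking for a certificate along with the value does not directly help, because the certificate that a randomized algorithm finds depends on its coins.

The closest results for CNF formulas concern a nondeterministic notion. Filmus et al.\ \cite{FHRSV24} used the subcube partitions of Ambainis, Kokainis and Kothari \cite{AKK16} to separate hitting formulas from tree-like resolution. A subcube partition assigns one clause to each input, but gives no efficient way to find it. We know of no published polynomial separation between deterministic and pseudo-deterministic query complexity for a total NP search problem. In this work we prove the optimal ones for zero-error and for quantum algorithms.

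\subsection{Query Models}

\paragraph{Functions.} Let $g$ be a function from $\{0,1\}^N$ to a finite set. We write $D(g)$ for the least depth of a decision tree computing $g$. We write $R_0(g)$ for the least worst-case expected number of queries of a randomized algorithm that always outputs $g(x)$. We write $R(g)$ and $Q(g)$ for the least number of queries of a randomized and of a quantum algorithm that outputs $g(x)$ with probability at least $2/3$. Logarithms are to base $2$.

\paragraph{Search problems.} Let $\varphi$ be an unsatisfiable CNF formula on $N$ variables. A \emph{selector} for $\varphi$ is a function $g$ that maps every $x\in\{0,1\}^N$ to a clause of $\varphi$ falsified by $x$. Taking minima over all selectors, we define
\[
D(\varphi)=\min_g D(g),\qquad \psR_0(\varphi)=\min_g R_0(g),\qquad \psR(\varphi)=\min_g R(g),\qquad \psQ(\varphi)=\min_g Q(g).
\]
So a zero-error pseudo-deterministic algorithm returns the same clause on every run. The least number of leaves of a decision tree computing a selector equals, up to a constant factor, the tree-like resolution size of $\varphi$. The \emph{pseudo-deterministic size} of $\varphi$ is the least $s$ such that some distribution over decision trees with at most $s$ leaves computes a selector with error at most $1/3$.

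\paragraph{Limits on the speedup.} Every total Boolean function $f$ satisfies $D(f)\le R_0(f)^2$ (see \cite{BdW02}), $D(f)=O(Q(f)^4)$ \cite{ABKRT21}, and $D(f)=O(R(f)^{2.943})$ \cite{Kot26}. These bounds transfer in the standard way.

\begin{proposition}\label{limits}
If $\varphi$ has $m\ge2$ clauses, then $D(\varphi)$ is at most $O(\log m)$ times each of $\psR_0(\varphi)^2$, $\psQ(\varphi)^4$ and $\psR(\varphi)^{2.943}$.
\end{proposition}
\begin{proof}
Take an optimal selector for the measure in question and write its output in binary. Each of the $\lceil\log m\rceil$ bits is a total Boolean function that is no harder than the selector. Compute them deterministically, one after another.
\end{proof}

\subsection{Our results}

\begin{theorem}\label{th1}
For infinitely many $N$ there is an unsatisfiable CNF formula $\varphi$ with $N$ variables, width $O(\log N)$ and $N^{O(1)}$ clauses, such that $D(\varphi)\ge N/16$ and $\psR_0(\varphi)=O(\sqrt N\log^{5/2}N)$.
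\end{theorem}

\begin{theorem}\label{th2}
The same formulas satisfy $\psQ(\varphi)=O(N^{1/4}\log^5N)$.
\end{theorem}

By Proposition~\ref{limits}, both theorems are optimal up to logarithmic factors. We do not determine the largest gap between $D$ and the bounded-error classical measure $\psR$. Its exponent now lies between $2$ and $2.943$, as it does for Boolean functions. By the proof of Proposition~\ref{limits}, a larger polynomial gap for formulas of polynomial size would give a superquadratic gap between $D$ and $R$ for a total Boolean function, and none is known.

The width can be made constant if we allow polynomially more variables.

\begin{theorem}\label{th3}
For infinitely many $k$ there are unsatisfiable formulas of size $k^{O(1)}$ with the following properties.
\begin{enumerate}
\item A $3$-CNF formula $\psi$ has $D(\psi)=\Omega(k^2)$, $\psR_0(\psi)=O(k\log^3k)$ and $\psQ(\psi)=O(\sqrt k\log^5k)$.
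\item A $6$-CNF formula has pseudo-deterministic size $2^{O(k\log^3k)}$ and tree-like resolution size $2^{\Omega(k^2)}$.
\end{enumerate}
\end{theorem}

We now define the formula. Let $k=2^L$ with $L\ge1$, and let $h=4k$. The input is a table $M$ with $k$ columns, indexed by $[k]=\{0,\dots,k-1\}$. Each column has $h$ cells, and $M[c,p]$ is the cell at position $p\in\{0,\dots,h-1\}$ of column $c$. An \emph{interval} always means a dyadic subinterval of $[k]$. An interval $u$ with $|u|>1$ has two halves $u_0$ and $u_1$, which we call \emph{siblings}. A cell holds one of the values
\[
\blank,\qquad \link(q),\qquad \ttop(u,q),\qquad \clm(u,q_0,q_1),\qquad \vote(d),
\]
where $q,q_0,q_1$ are positions, $u$ is an interval and $d$ is a column. We call the last three a \emph{top for $u$}, a \emph{claim for $u$} and a \emph{vote for $d$}. The formula asserts the following rules, for all $c$ and $p$.

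\begin{enumerate}
\item[(R1)] $M[c,0]$ is a link or a top.
\item[(R2)] If $M[c,p]=\link(q)$, then $q>p$ and $M[c,q]$ is a link or a top.
\item[(R3)] If $M[c,p]=\ttop(u,q)$, then $c\in u$, $u\ne[k]$, and $M[c,q]$ is a claim for $u$.
\item[(R4)] If $M[c,p]=\clm(u,q_0,q_1)$ and $|u|>1$, then $M[c,q_i]$ is a claim for $u_i$, for $i=0,1$.
\item[(R5)] If $M[c,p]=\clm(\{d\},q_0,q_1)$ and $d\ne c$, then $M[d,q_0]=\vote(c)$.
\item[(R6)] If $M[c,p]$ is a top for $u$ and $c\in u$, then column $c$ contains no vote for a member of $u$.
\item[(R7)] No two cells of $M$ are tops for sibling intervals.
\end{enumerate}

Whenever a rule fails, the values of one or two cells named in it show the failure. We call these cells, together with their values, a \emph{violation}. The \emph{source} of a violation of (R1) is $M[c,0]$, and the source of a violation of (R2)--(R6) is $M[c,p]$. Such a violation \emph{belongs to} column $c$.

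It remains to encode the cells. There are at most $64k^3$ values, so we name them by strings of $b=3L+6$ bits, with unused names meaning $\blank$. Fix a $b\times8b$ matrix $A$ over $\mathbb F_2$ in which every nonempty sum of rows has weight greater than $b$. A random matrix fails this with probability at most $2^be^{-9b/4}<1$, by Hoeffding's inequality. A cell consists of $8b$ variables $z$, and its value is the one named by $Az$. After any $b$ of these variables are fixed, every value is still attainable. Indeed, otherwise some nonempty sum of rows would be supported on the fixed coordinates.

For every violation, and every assignment to the variables of its cells that encodes it, the formula $\varphi_k$ has the clause excluding that assignment. Thus $\varphi_k$ has $N=32bk^2$ variables, width at most $16b$, and $k^{O(1)}$ clauses. We prove the following three lemmas about it.

\begin{lemma}\label{lem-zero}
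The formula $\varphi_k$ is unsatisfiable, and it has a selector $g$ with $R_0(g)=O(kL^3)$.
\end{lemma}

\begin{lemma}\label{lem-det}
$D(\varphi_k)\ge 2k^2(b+1)$.
\end{lemma}

\begin{lemma}\label{lem-quant}
The same selector satisfies $Q(g)=O(\sqrt k\,L^5)$.
\end{lemma}

Since $N=\Theta(k^2L)$, these lemmas give Theorems~\ref{th1} and~\ref{th2}. We derive Theorem~\ref{th3} in Section~\ref{sec-width}.

\section{Intuition of the Zero-error Algorithm}

Rules (R1) and (R2) force every column to contain a top, while allowing an adversary to hide it for $\Omega(k)$ queries. They are a form of the iteration principle \cite{BM04}. Think of a top for $u$ as saying that its column was the last one in $u$ to be completed, but was not the last in any larger interval. No column may say this about $[k]$, and two columns may not say it about siblings. These demands are contradictory. However, an adversary can meet them until the last column is completed, and this gives the lower bound.

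The remaining rules help a randomized algorithm. A column with a top for $u$ must point, through a tree of claims, to a vote for itself in every other column of $u$. It may not itself vote for any member of $u$. Roughly, such a column is the \emph{winner} of $u$. An interval has at most one winner, and we can find it quickly. A column with many votes is discarded by sampling a few of its cells. A column with few votes, once read, leaves few candidates.

This test follows earlier work on pointer functions. Discarding columns by sampling, so that only sparse ones have to be read, is used both in \cite{MS15} and in \cite{ABB17}. Our votes and trees of claims adapt the back pointers and pointer trees of \cite{ABB17}, and our classical and quantum searches for a winner adapt their algorithms.

The new difficulty is that we must output a fixed clause. When an interval has no winner, the evidence that the test collects depends on its coins. We therefore discard the evidence, keep only the answer, and repeat the test at every scale. The interval $[k]$ has no winner, so we walk down from it, always into the first half that has no winner. The walk can stop in two ways. If it reaches a single column, then a violation belongs to that column. If both halves of the current interval have winners, then these two columns violate (R7). In either case we are left with at most two columns that are determined by the input, and we can afford to read them in full.

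\section{Bounding $\psR_0(\varphi_k)$}

\begin{definition}
A column is \emph{clean} if no violation present in $M$ belongs to it. A column $c$ \emph{wins} an interval $u$ if $c\in u$, $c$ is clean, and $c$ contains a top for some interval $v\supseteq u$.
\end{definition}

We order the violations that belong to a column by the position of the source, then by the number of the rule, and then by the position of the second cell, with one-cell violations first. The \emph{clause of} a violation present in $M$ is the clause that excludes the actual bits of its cells.

The procedure \textsc{Inspect}$(c)$ reads every cell of column $c$. For each cell of the form $\clm(\{d\},q_0,q_1)$ it also reads $M[d,q_0]$. This takes at most $2h$ cell reads. It reveals all tops and votes in the column, and all violations that belong to it. In particular it reveals which intervals the column wins.

\begin{algorithm}[ht]
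\begin{algorithmic}[1]
\Procedure{FindWinner}{$u$}
\State $S\gets u$
\While{$S\ne\emptyset$}
  \State $s\gets|S|$
  \For{each $c\in S$}
    \State Read $\lceil4h/s\rceil$ independent uniformly random cells of column $c$
    \State If one of them is a vote for a member of $u$, remove $c$ from $S$ \label{sample}
  \EndFor
  \If{$S\ne\emptyset$}
    \State Choose $c\in S$ uniformly at random and run \textsc{Inspect}$(c)$
    \State If $c$ wins $u$, \Return $c$
    \State $S\gets\{d\in S\setminus\{c\}:\text{column $c$ contains }\vote(d)\}$ \label{filter}
  \EndIf
\EndWhile
\State \Return $\none$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{}\label{main}
\begin{algorithmic}[1]
\State $u\gets[k]$
\While{$|u|>1$}
  \State $c_0\gets\textsc{FindWinner}(u_0)$; \ $c_1\gets\textsc{FindWinner}(u_1)$
  \If{$c_0=\none$} $u\gets u_0$
  \ElsIf{$c_1=\none$} $u\gets u_1$
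  \Else
    \State For $i=0,1$, find the first top for $u_i$ in column $c_i$
    \State Output the clause of this violation of (R7), and stop \label{outpair}
  \EndIf
\EndWhile
\State Let $u=\{c\}$ and run \textsc{Inspect}$(c)$
\State Output the clause of the first violation that belongs to $c$ \label{outleaf}
\end{algorithmic}
\end{algorithm}

Our algorithm is Algorithm~\ref{main}. We first bound its cost and then show that it computes a selector. Lemma~\ref{lem-zero} follows from Claims~\ref{cost} and~\ref{selector}.

\subsection{Query complexity of Algorithm~\ref{main}}

\begin{claim}\label{findcost}
On every input, \textsc{FindWinner}$(u)$ terminates and reads $O(kL)$ cells in expectation.
\end{claim}
\begin{proof}
Every iteration of the \emph{while} loop either returns or removes a column from $S$, so the procedure terminates. An iteration reads at most $s\lceil4h/s\rceil+2h\le7h$ cells. Call an iteration \emph{good} if it returns or ends with $|S|\le s/2$.

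Condition on the set $S$ at the start of an iteration. Call a column of $S$ \emph{heavy} if it contains votes for more than $s/2$ distinct members of $S$. A heavy column survives line~\ref{sample} with probability at most
\[
\Bigl(1-\frac{s}{2h}\Bigr)^{4h/s}\le e^{-2}.
\]
So the number $H$ of heavy survivors satisfies $\mathbb E[H]\le e^{-2}s$.

Suppose the iteration is not good. Then more than $s/2$ columns survive the sampling. Moreover the inspected column is heavy, since otherwise line~\ref{filter} would leave at most $s/2$ columns. The inspected column is uniform among the survivors, so
\[
\mathbb P[\text{the iteration is not good}]\le\mathbb E\Bigl[\frac{H}{s/2}\Bigr]\le2e^{-2}<\frac13 .
\]
The procedure ends after at most $L+1$ good iterations. Hence the expected number of iterations is at most $\frac32(L+1)$.
\end{proof}

\begin{claim}\label{cost}
Algorithm~\ref{main} makes $O(kL^3)$ queries in expectation on every input.
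\end{claim}
\begin{proof}
It calls \textsc{FindWinner} at most $2L$ times and then reads $O(h)$ further cells. Each cell has $8b=O(L)$ bits.
\end{proof}

\subsection{Correctness of Algorithm~\ref{main}}

\begin{claim}\label{winners}
The following hold for every table $M$.
\begin{enumerate}
\item[(a)] If $w$ wins $u$, then $w$ contains no vote for a member of $u$, and every other column of $u$ contains $\vote(w)$. In particular $u$ has at most one winner.
\item[(b)] The interval $[k]$ has no winner.
\item[(c)] Every clean column $c$ wins $\{c\}$.
\item[(d)] If $u$ has no winner and $c$ wins the half $u_i$, then $c$ contains a top for $u_i$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The clean column $w$ contains a top for some $v\supseteq u$. By (R6) it contains no vote for a member of $v$. By (R3) it contains a claim for $v$. By (R4) and induction it contains a claim for every subinterval of $v$, including every singleton. By (R5), every $d\in v\setminus\{w\}$ contains $\vote(w)$. A second winner of $u$ would thus contain a vote for $w\in u$, which we have just ruled out for winners.

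(b) By (R3), a clean column contains no top for $[k]$.

(c) Start at position $0$ of column $c$ and follow the links. By (R1) and (R2), every cell reached is a link or a top, and the positions increase. So we reach a top. By (R3) its interval contains $c$.

(d) The column $c$ is clean and contains a top for some $v\supseteq u_i$. If $v\ne u_i$, then $v\supseteq u$ because the intervals are dyadic. Then $c$ would win $u$.
\end{proof}

\begin{claim}\label{findcorrect}
\textsc{FindWinner}$(u)$ always returns the winner of $u$ if there is one, and $\none$ otherwise.
\end{claim}
\begin{proof}
The procedure returns a column only after checking that it wins $u$. Suppose that $w$ wins $u$. By Claim~\ref{winners}(a), line~\ref{sample} never removes $w$. If line~\ref{filter} is reached, then $c\ne w$, so $c$ contains $\vote(w)$ and $w$ is kept. Hence $S$ never becomes empty, and the procedure returns $w$.
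\end{proof}

\begin{claim}\label{selector}
On every input, Algorithm~\ref{main} outputs a falsified clause of $\varphi_k$ that does not depend on its coin tosses.
\end{claim}
\begin{proof}
By Claim~\ref{findcorrect}, the answers of \textsc{FindWinner} are determined by the input. The algorithm uses nothing else from these calls, so its output is determined by the input too.

The current interval $u$ never has a winner. This holds initially by Claim~\ref{winners}(b), and the algorithm only moves to a half that has no winner. If it reaches line~\ref{outpair}, the two tops exist by Claim~\ref{winners}(d), and they violate (R7). If it reaches line~\ref{outleaf}, the column $c$ is not clean by Claim~\ref{winners}(c), so some violation belongs to it.
\end{proof}

From now on $g$ denotes the selector computed by Algorithm~\ref{main}.

\section{Deterministic query complexity of $\varphi_k$}

We first describe an adversary that answers queries to whole cells. It maintains a partial assignment of values to cells. Each column is \emph{open} or \emph{closed}, and all cells of a closed column are assigned. Each open column has a \emph{tip}, which is its first unassigned position. Initially no cell is assigned and all columns are open.

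A query to an assigned cell is answered with its value. A query to an unassigned cell $M[c,p]$ is handled as follows, and then answered with the value that the cell has received.

\begin{enumerate}
\item Suppose fewer than $2k-1$ cells of column $c$ are assigned. If $p$ is not the tip, assign $\blank$. If $p$ is the tip, assign $\link(q)$, where $q$ is the next unassigned position. This position exists because $h=4k$, and it is the new tip.

\item Suppose $2k-1$ cells of column $c$ are assigned. If $c$ is the only open column, the adversary resigns. Otherwise it closes $c$. Let $u(c)$ be the largest interval that contains $c$ and no other open column, and note that $u(c)\ne[k]$. The adversary places in column $c$:
\begin{itemize}
\item a top for $u(c)$, at the tip;
\item one claim for each of the $2|u(c)|-1$ subintervals of $u(c)$;
\item one vote for each of the $k-|u(c)|$ columns outside $u(c)$.
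\end{itemize}
There are $2k$ unassigned cells besides the tip, so there is enough room. The remaining cells become $\blank$. The pointers in the top and in the claims are set as (R3)--(R5) require.
\end{enumerate}

The pointers required by (R5) exist. Indeed, each $d\in u(c)\setminus\{c\}$ was closed at a time when $c$ was open. So $c\notin u(d)$, and column $d$ received $\vote(c)$.

\begin{claim}\label{adversary}
During the first $2k^2-1$ cell queries the adversary does not resign, and the assigned cells contain no violation.
\end{claim}
\begin{proof}
Closing a column, or resigning in it, takes $2k$ queries to that column. So resignation takes at least $2k^2$ queries.

Position $0$ is the initial tip, and every link points forward to the position that becomes the tip. A tip is only ever assigned a link or a top. Hence there is no violation of (R1) or (R2). Tops and claims occur only in closed columns, where (R3)--(R5) hold by construction. A closed column $c$ has exactly one top, which is for $u(c)$, and its votes are for columns outside $u(c)$. This gives (R6).

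Finally, suppose that $u(c)$ and $u(c')$ are siblings, and that $c$ was closed after $c'$. All columns of $u(c')$ were closed once $c'$ was. So when $c$ was about to be closed, it was the only open column in the interval $u(c)\cup u(c')$. This contradicts the maximality of $u(c)$, and (R7) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-det}]
Suppose a decision tree of depth less than $2k^2(b+1)$ computes a selector. We may assume that it never repeats a query. In each cell, answer the first $b$ bit queries with $0$. At the next bit query to that cell, obtain a value for it from the adversary, and fix the remaining bits so that they encode this value. The choice of $A$ makes this possible. We use fewer than $2k^2$ cell queries in total.

The clause at the leaf we reach is falsified by every input consistent with the path. So all its variables were queried, since otherwise we could set an unqueried one to satisfy it. These variables comprise all $8b$ bits of each cell of some violation. Thus the adversary assigned those cells the values of that violation, contradicting Claim~\ref{adversary}.
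\end{proof}

\section{Quantum query complexity of $\varphi_k$}

We run Algorithm~\ref{main} with quantum versions of its procedures. We count cell reads, each of which costs $O(L)$ queries. Put $\delta=h^{-2}$, and assume that $k$ is large. We use two standard tools, with their errors reduced by repetition.

\begin{fact}[Minimum finding \cite{DH96}]\label{minfind}
Suppose a predicate on $h$ positions can be evaluated with $O(1)$ reads. Then $O(\sqrt h\log(1/\delta))$ reads suffice to find the first position satisfying it, or to report that there is none, with error at most $\delta$.
\end{fact}

\begin{fact}[Amplitude amplification \cite{BHMT02}]\label{amplify}
Suppose a quantum algorithm makes $t\ge1$ reads and produces an output, which is flagged with probability $a$. For every $0<a_0\le1$ there is an algorithm with $O(t\,a_0^{-1/2}\log(1/\delta))$ reads that either fails or returns a flagged output. If it does not fail, its output has the original distribution conditioned on the flag. If $a\ge a_0$, it fails with probability at most $\delta$.
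\end{fact}

\begin{claim}\label{qinspect}
Given a column $c$ and an interval $u\ni c$, we can decide whether $c$ wins $u$, find its first top for $u$ if there is one, and find its first violation if there is one. This takes $O(\sqrt h\,L^2)$ reads and has error $O(L\delta)$.
\end{claim}
\begin{proof}
For each of the $L+1$ intervals $v\ni c$, use Fact~\ref{minfind} to find the first top for $v$ and the first vote for a member of $v$ in column $c$. These results settle (R6) for every source. Given them, $O(1)$ reads decide whether a given position is the source of a violation, and identify its first violation. One more use of Fact~\ref{minfind} finds the first such position, or shows that $c$ is clean.
\end{proof}

Fix an interval $u$. Let $z(c)$ be the number of cells of column $c$ that hold a vote for a member of $u$.

\begin{claim}\label{qstep}
Given $c\in u$ and $1\le m\le h$, there is a procedure with $O(\sqrt h\,L^2)$ reads that either fails or returns a column $d\in u$. If $u$ has a winner and $1\le z(c)\le m$, then with probability at least $1-24h\delta$ it returns a column with $z(d)\le m/2$.
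\end{claim}
\begin{proof}
Let $t$ be the largest odd integer with $t\le\sqrt{h/m}$, so that $t\ge\frac13\sqrt{h/m}$. Consider the following algorithm $\mathcal B$.
\begin{enumerate}
\item Apply $(t-1)/2$ Grover iterations to the uniform superposition over the positions of column $c$, marking the votes for members of $u$. Read the resulting cell. Unless it is $\vote(d)$ for some $d\in u$, stop without a flag.
\item Search column $d$ for a vote for a member of $u$, by applying Fact~\ref{amplify} with $a_0=m/(2h)$ to the reading of one random cell. Output $d$, and flag it if this search fails.
\end{enumerate}
The algorithm $\mathcal B$ makes $O(\sqrt{h/m}\,L)$ reads. Our procedure applies Fact~\ref{amplify} to $\mathcal B$, with its measurements deferred and with $a_0=1/(23m)$. The total is $O(\sqrt h\,L^2)$ reads.

Now suppose that $w$ wins $u$ and $1\le z(c)\le m$. By Claim~\ref{winners}(a), $z(w)=0$. So $c\ne w$, and column $c$ contains $\vote(w)$. Define $\theta\in(0,\pi/2]$ by $\sin^2\theta=z(c)/h$. Then $\theta\le\frac\pi2\sqrt{m/h}$, so $t\theta\le\pi/2$. Step 1 therefore reaches each marked cell with probability
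\[
\frac{\sin^2(t\theta)}{z(c)}\ge\frac{4t^2\theta^2}{\pi^2z(c)}\ge\frac{4t^2}{\pi^2h}\ge\frac1{23m}.
\]
If $d=w$, step 2 always flags its output. So $\mathcal B$ flags with probability at least $1/(23m)$, and the procedure fails with probability at most $\delta$.

If $z(d)>m/2$, step 2 flags with probability at most $\delta$. Conditioned on the flag, the probability that $z(d)>m/2$ is thus at most $23m\delta$. Adding the two errors proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-quant}]
We implement \textsc{FindWinner}$(u)$ as follows. Start with the first column $c$ of $u$, and do the following for $m=h,h/2,\dots,1$. Test by Fact~\ref{minfind} whether $z(c)=0$, and leave the loop if so. Otherwise replace $c$ by the output of Claim~\ref{qstep}, returning $\none$ if that procedure fails. After the loop, use Claim~\ref{qinspect} to test whether $c$ wins $u$, and return $c$ or $\none$ accordingly.

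If $u$ has no winner, the answer is $\none$ unless the final test errs. Suppose that $w$ wins $u$ and that no subroutine errs. Then $z(c)\le m$ holds at the start of each pass, so $z(c)=0$ after the loop. By Claim~\ref{winners}(a), this forces $c=w$. In both cases the call makes $O(\sqrt h\,L^3)$ reads and errs with probability $O(Lh\delta)$.

Algorithm~\ref{main} makes at most $2L$ such calls. It then finds its violation by at most two uses of Claim~\ref{qinspect}, and reads the cells of that violation. It outputs $g(x)$ except with probability $O(L^2/h)$, which is below $1/3$ for large $k$. It makes $O(\sqrt k\,L^4)$ cell reads, and hence $O(\sqrt k\,L^5)$ queries.
\end{proof}

\section{Formulas of constant width}\label{sec-width}

We prove Theorem~\ref{th3} by two standard transformations. The second is the XOR substitution used by Urquhart \cite{Urq11}.

\begin{proof}[Proof of Theorem~\ref{th3}, part 1]
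For each clause $C=\ell_1\vee\dots\vee\ell_r$ of $\varphi_k$, introduce new variables $y_{C,1},\dots,y_{C,r}$. Replace $C$ by the clauses
\[
\neg y_{C,1}\vee\ell_1,\qquad \neg y_{C,i}\vee y_{C,i-1}\vee\ell_i\quad(2\le i\le r),\qquad y_{C,r}.
\]
Together these imply $C$. Let $\psi$ be the resulting $3$-CNF formula. It is unsatisfiable and has size $k^{O(1)}$.

For the upper bounds, compute $C=g(x)$ on the original variables. Then read the $O(L)$ variables in the replacement of $C$, and output its first falsified clause. This is a selector for $\psi$, so Lemmas~\ref{lem-zero} and~\ref{lem-quant} apply.

For the lower bound, run a decision tree for $\psi$ on the extension of $x$ in which $y_{C,i}=\ell_1\vee\dots\vee\ell_i$. Each of its queries costs at most $16b$ queries to $x$. The only clauses that this extension can falsify are the unit clauses $y_{C,r}$, and then $x$ falsifies $C$. By Lemma~\ref{lem-det}, $D(\psi)\ge D(\varphi_k)/(16b)\ge k^2/8$.
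\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}, part 2]
Replace each variable $a$ of $\psi$ by $a'\oplus a''$. Expand each clause into the clauses that exclude its falsifying assignments. This gives an unsatisfiable $6$-CNF formula $\chi$ of size $k^{O(1)}$.

The zero-error algorithm for $\psi$ yields one for $\chi$, with twice the cost and at most six more queries. Stop it at three times its bound on the expected cost. By Markov's inequality, we obtain a distribution over trees of depth $O(kL^3)$ that computes a selector with error at most $1/3$. These trees have $2^{O(kL^3)}$ leaves.

Conversely, take a decision tree with $s$ leaves that computes a selector for $\chi$ and never repeats a query. We walk down it, given query access to an assignment for $\psi$. When the first variable of a pair $a',a''$ is queried, move to the child with fewer leaves. When the second is queried, query $a$ and answer so that $a'\oplus a''=a$.

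Each query that we make is preceded by its own step that at least halves the number of leaves below us. So we make at most $\log s$ queries. All variables of the clause at the final leaf have been queried, so the clause of $\psi$ from which it came is falsified. Hence $\log s\ge D(\psi)\ge k^2/8$.
\end{proof}

\end{document}
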